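# A short proof of the mean growth theorem for reinforced Galton–Watson processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Mallein proved that the mean population of a reinforced Galton–Watson process satisfies $m^{-n}\mathbb E Z(n)=c+O(n^{-1/\beta})$, with explicit $m$, $c$ and $\beta$. Their proof uses a multitype Yule process, a transport equation, conformal inversion and singularity analysis. We give a short self-contained proof that uses none of these. We write the error exactly as a linear combination of tail probabilities of a random walk, and then apply Markov's inequality. The same identity shows that the convergence is monotone and gives the exact size of the error.

## 1. The theorem and earlier work

Fix $q\in(0,1)$ and a probability law $\nu$ on $\{0,1,\dots,k^*\}$, where $k^*\ge1$ and $\nu(k^*)>0$. The reinforced Galton–Watson process starts from one ancestor, whose number of children has law $\nu$. With probability $q$, each later individual has as many children as one of its forebears, chosen uniformly. Otherwise its number of children is a fresh sample from $\nu$.

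Thus, if the forebears of an individual $v$ of generation $n\ge1$ had $d_0,\dots,d_{n-1}$ children, then, given the tree up to generation $n$, the probability that $v$ has $k$ children is
$$
\frac qn\,\#\{i:d_i=k\}+(1-q)\nu(k). \tag{1}
$$

Let $Z(n)$ be the size of generation $n$, and put
$$
\alpha_k=\frac{1-q}{q}\,\nu(k),\qquad
m=\frac{q}{\int_0^{1/k^*}\prod_k(1-kt)^{\alpha_k}\,dt},\qquad
u_n=m^{-n}\,\mathbb E Z(n),
$$
$$
\beta=1+\alpha_{k^*}=\frac{q+(1-q)\nu(k^*)}{q},\qquad
c=\frac{\nu(k^*)}{q\beta}=\frac{\nu(k^*)}{q+(1-q)\nu(k^*)}.
$$

**Theorem 1** (Bertoin–Mallein [1, Theorem 1.1]). *As $n\to\infty$,*
$$
u_n=c+O(n^{-1/\beta}).
$$
*In particular, $n^{-1}\log\mathbb E Z(n)\to\log m$.*

### Earlier work

The only proof of Theorem 1 that I know of is the original one, in Sections 2–6 of [1]. (Numbering refers to the June 2023 arXiv version.) It has four stages.

1. A many-to-one formula and a continuous-time embedding relate $\mathbb EZ(n)$ to a multitype Yule process.
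2. The resulting system of differential equations is turned into a transport equation and solved by characteristics.
3. The solution is continued analytically to a $\Delta$-domain. This requires inverting an integral near its branch point, and also on a half-plane by means of a complex flow.
4. The Flajolet–Odlyzko transfer theorem [6] gives the asymptotics of the coefficients.

The sequels [2, 3] study pathwise behaviour and empirical offspring distributions. Large deviation principles for reinforced chains, such as [4], concern only the logarithmic scale. For the closely related Laplace transform of the elephant random walk, González Rangel [7] recently obtained precise asymptotics. He starts from a differential recurrence in $n$, as in Guérin, Laulin and Raschel [8], and then also uses a transport equation, conformal inversion and singularity analysis.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. Stages 1 and 2 are replaced by differentiating a product of weights on the tree itself. Stages 3 and 4 are replaced by the observation that the inverse function in question is a *probability generating function*. This gives the exact identity
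$$
u_n-c=-\sum_{j\ge1}h_j\,\mathbb P(S_j\ge n),
$$
where $(S_j)$ is a random walk and the numbers $h_j$ decay geometrically. Markov's inequality then gives the full error term.

The inverse function is considered only on $[0,1]$. The proof uses no transfer or Tauberian theorem, and no result of [1].

Two ingredients have counterparts in [1] and are derived afresh here. The function $G$ and the weights $w_k$ correspond, after a change of variables, to the functions in [1, Proposition 4.3 and Corollary 4.4]. The cancellation in Step 2 is that of [1, Lemma 5.2(i)].

Section 3 is not needed for Theorem 1. It shows that $u_n$ is nonincreasing, gives an explicit error bound for every $n$, and identifies the leading constant of the error. These three statements are not in [1], although its authors note that their method can yield further asymptotic terms.

## 2. Proof of Theorem 1

We use one classical calculus fact, due to Bernstein, and include its proof.

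**Lemma.** *If $f$ is smooth on $[0,1)$ and $f^{(n)}\ge0$ for all $n\ge0$, then $f$ equals its Taylor series at $0$ on $[0,1)$.*

*Proof.* The Taylor remainder is $r_n(s)=\frac{s^n}{(n-1)!}\int_0^1(1-y)^{n-1}f^{(n)}(ys)\,dy$. We have $0\le r_n\le f$, and $r_n(s)/s^n$ is nondecreasing in $s$. Hence $r_n(s)\le(s/t)^nf(t)\to0$ for $s<t<1$. ∎

Put $a_k=k/k^*$ and, for $0\le x\le1$,
$$
Q(x)=\prod_{k<k^*}(1-a_kx)^{\alpha_k},\qquad
P(x)=\prod_{k\le k^*}(1-a_kx)^{\alpha_k}=(1-x)^{\beta-1}Q(x).
$$
By the definition of $m$, the integral $I=\int_0^1P$ equals $qk^*/m$. Define an increasing bijection $G:[0,1]\to[0,1]$ by
$$
\int_{G(s)}^1P(t)\,dt=I\,(1-s). \tag{2}
$$
It is smooth on $[0,1)$, with $G'=I/P(G)$. Since $Q\ge Q(1)>0$ on $[0,1]$, the left side of (2) is at least $Q(1)(1-G(s))^\beta/\beta$. Therefore
$$
1-G(s)\le A\,(1-s)^{1/\beta},\qquad\text{where } A=\big(\beta I/Q(1)\big)^{1/\beta}. \tag{3}
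$$

### Step 1. The generating function of $(u_n)$

On $[0,1)$ define the positive functions
$$
w_k=\frac{G'}{qk^*(1-a_kG)},\qquad F=\sum_k\nu(k)\,k\,w_k .
$$
Then $w_k(0)=1/m$ and $-\big(\log(1-a_kG)\big)'=qkw_k$. Taking logarithmic derivatives of $G'=I\prod_k(1-a_kG)^{-\alpha_k}$ and of $w_k$ gives
$$
\frac{G''}{G'}=(1-q)F,\qquad \frac{w_k'}{w_k}=qkw_k+(1-q)F. \tag{4}
$$

Give an individual $v$ of generation $n\ge1$, whose forebears had $d_0,\dots,d_{n-1}$ children, the weight $W_v=w_{d_0}\cdots w_{d_{n-1}}$. If $v$ has $k$ children, their total weight is $W_v\,kw_k$. By (1) and (4), the conditional mean of this total is
$$
W_v\Big(\frac qn\sum_{i<n}d_iw_{d_i}+(1-q)F\Big)
=\frac{W_v}{n}\sum_{i<n}\frac{w_{d_i}'}{w_{d_i}}
=\frac{W_v'}{n}.
$$

Let $F_n(s)$ be the expected total weight of generation $n$. This expectation is a finite sum, so summing over $v$ and taking expectations gives
$$
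F_{n+1}=F_n'/n.
$$
Since $F_1=F$, we get $F^{(n-1)}=(n-1)!\,F_n\ge0$. Moreover $F_n(0)=u_n$, because $W_v(0)=m^{-n}$. The lemma yields
$$
F(s)=\sum_{n\ge1}u_ns^{n-1},\qquad 0\le s<1. \tag{5}
$$

The first equation in (4) now integrates to
$$
G'(s)=I\exp\Big((1-q)\sum_{n\ge1}\frac{u_n}{n}s^n\Big).
$$
So $G$ is a power series on $[0,1)$ with nonnegative coefficients. As $G(0)=0$ and $G(1-)=1$, **it is the generating function of a probability law on $\{1,2,\dots\}$.** Let $S_j$ be the sum of $j$ independent samples from this law, with $S_0=0$.

### Step 2. Factoring through $G$

By (2), $(1-s)G'(s)=H(G(s))$, where
$$
H(x)=\frac1{P(x)}\int_x^1P(t)\,dt .
$$
The substitution $t=1-y+yx$ cancels the fractional power of $1-x$:
$$
H(x)=(1-x)J(x),\qquad J(x)=\int_0^1y^{\beta-1}\,\frac{Q(1-y+yx)}{Q(x)}\,dy .
$$
By the definition of $F$, we therefore have
$$
(1-s)F(s)=h(G(s)), \tag{6}
$$
where
$$
h(x)=\frac{H(x)}q\sum_k\frac{\nu(k)a_k}{1-a_kx}
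=\frac{J(x)}q\Big(\nu(k^*)+(1-x)\sum_{k<k^*}\frac{\nu(k)a_k}{1-a_kx}\Big). \tag{7}
$$

Choose $R>1$ with $Ra_k<1$ for all $k<k^*$. The disc $|x|<R$ is convex and contains $1$, and $Q$ is analytic and has no zero there. Hence $J$ and $h$ are analytic in this disc. Writing $h(x)=\sum_{j\ge0}h_jx^j$ and noting that $J(1)=1/\beta$, we obtain
$$
\sum_j j\,|h_j|<\infty,\qquad \sum_jh_j=h(1)=c. \tag{8}
$$

### Step 3. Comparing coefficients

We have $G(s)^j/(1-s)=\sum_{n\ge1}\mathbb P(S_j<n)s^{n-1}$. So (5) and (6) give $u_n=\sum_jh_j\,\mathbb P(S_j<n)$, the rearrangement being justified by $\sum_j|h_j|<\infty$. By (8),
$$
\boxed{\;u_n-c=-\sum_{j\ge1}h_j\,\mathbb P(S_j\ge n).\;} \tag{9}
$$

Take $s=1-1/n$, so that $s^n\le1/2$. Markov's inequality for $1-s^{S_j}$, followed by (3), gives
$$
\mathbb P(S_j\ge n)\le2\big(1-G(s)^j\big)\le2j\big(1-G(s)\big)\le2jA\,n^{-1/\beta}. \tag{10}
$$
Consequently, for all $n\ge1$,
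$$
|u_n-c|\le 2A\Big(\sum_jj\,|h_j|\Big)\,n^{-1/\beta}. \tag{11}
$$
The sum is finite by (8). Since $c>0$, it also follows that $n^{-1}\log\mathbb EZ(n)\to\log m$. This proves Theorem 1. ∎

## 3. Further consequences of the identity

Let $\mathbb E_\ell$ denote expectation given $Z(1)=\ell$, for $\ell$ in the support of $\nu$. With $A$ as in (3), put
$$
\sigma=\sum_{k<k^*}\frac{k\,\nu(k)}{k^*-k},\qquad K=\frac{2A\sigma}{q\beta(\beta+1)} .
$$

**Theorem 2.**

**(a)** *The sequence $(u_n)_{n\ge1}$ is nonincreasing, and $0\le u_n-c\le2Kn^{-1/\beta}$ for every $n\ge1$.*

**(b)** *We have $n^{1/\beta}(u_n-c)\to K/\Gamma(1-1/\beta)$. So the error exponent in Theorem 1 is optimal unless $\nu$ is carried by $\{0,k^*\}$, in which case $u_n=c$ for all $n\ge1$.*

**(c)** *We have $m^{-n}\mathbb E_{k^*}Z(n)=1/(q\beta)+O(n^{-1/\beta})$ and, for $\ell<k^*$,*
$$
n^{1/\beta}m^{-n}\,\mathbb E_\ell Z(n)\longrightarrow\frac{A}{q\beta\,\Gamma(1-1/\beta)}\cdot\frac{\ell}{k^*-\ell}.
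$$

Part (c) recovers the refinement in [1, Theorem 7.3], with the constant evaluated.

*Proof of (a).* We first show that $h_n\le0$ for $n\ge1$. The argument uses log-convexity, in the spirit of Kaluza [9]. Write $H(x)=\sum_iH_ix^i$ and
$$
-\frac{P'(x)}{P(x)}=\sum_{n\ge0}\mu_nx^n,\qquad \mu_n=\sum_k\alpha_ka_k^{n+1}\ge\alpha_{k^*}>0 .
$$
By Cauchy–Schwarz, $\mu_n^2\le\mu_{n-1}\mu_{n+1}$. So for each $i$ the ratio $\mu_{n-i}/\mu_n$ is nonincreasing in $n\ge i$. From (7) and the definition of $H$ we have $(1-q)h=-HP'/P=1+H'$, that is,
$$
(1-q)h_n=\sum_{i=0}^nH_i\,\mu_{n-i}=(n+1)H_{n+1}+\mathbf 1_{\{n=0\}}. \tag{12}
$$

Suppose that $H_{N+1}>0$ for some $N\ge0$, and take $N$ minimal. Then $h_N>0$, and $H_i\le0$ for $1\le i\le N$. We claim that $h_n/\mu_n\ge h_N/\mu_N$ for all $n\ge N$.

Let $n>N$ and assume the claim for $N,\dots,n-1$. Then $H_{N+1},\dots,H_n$ are positive, the first by assumption and the others by (12). Hence
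$$
(1-q)\frac{h_n}{\mu_n}
\ge H_0+\sum_{i=1}^NH_i\frac{\mu_{n-i}}{\mu_n}
\ge H_0+\sum_{i=1}^NH_i\frac{\mu_{N-i}}{\mu_N}
=(1-q)\frac{h_N}{\mu_N}.
$$
This proves the claim. But then $h_n\ge\alpha_{k^*}h_N/\mu_N>0$ for all $n\ge N$, which contradicts (8). So $H_{n+1}\le0$ for all $n\ge0$, and (12) gives $h_n\le0$ for $n\ge1$.

By (9), $u_n-c$ is therefore nonnegative and nonincreasing. Also $\sum_jj|h_j|=-h'(1)$. To compute this number, note that $Q'(1)/Q(1)=-(1-q)\sigma/q$. Thus
$$
J'(1)=\frac{Q'(1)}{Q(1)}\Big(\frac1{\beta+1}-\frac1\beta\Big)=\frac{(1-q)\sigma}{q\beta(\beta+1)},
$$
and (7) gives
$$
h'(1)=\frac1q\Big(\frac{(\beta-1)\sigma}{\beta(\beta+1)}-\frac\sigma\beta\Big)=-\frac KA .
$$
Now (11) is the stated bound.

*Proof of (b).* Here we use Karamata's Tauberian theorem [5, XIII.5, Theorem 5]. It says that if $b_n\ge0$ is monotone and $\sum_n b_ns^n\sim C(1-s)^{-\rho}$ as $s\uparrow1$, with $C,\rho>0$, then $b_n\sim Cn^{\rho-1}/\Gamma(\rho)$.

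Since $Q$ is continuous at $1$, equation (2) shows that the two sides of (3) are asymptotically equivalent as $s\uparrow1$. So for fixed $j\ge1$,
$$
\sum_{n\ge1}\mathbb P(S_j\ge n)s^{n-1}=\frac{1-G(s)^j}{1-s}\sim jA\,(1-s)^{1/\beta-1}.
$$
Hence $n^{1/\beta}\,\mathbb P(S_j\ge n)\to jA/\Gamma(1-1/\beta)$. By (8) and (10), dominated convergence applies in (9) and gives
$$
n^{1/\beta}\big(u_n-h(1)\big)\longrightarrow-\frac{A\,h'(1)}{\Gamma(1-1/\beta)}. \tag{13}
$$
This is the stated limit. Finally, $K=0$ exactly when $\nu$ is carried by $\{0,k^*\}$, and then $u_n=c$ by (a).

*Proof of (c).* Keep $G$, the weights and the walk $(S_j)$ unchanged. The relation $F_{n+1}=F_n'/n$ used only (1), so it also holds under $\mathbb E_\ell$, now with $F_1=\ell w_\ell$. We have $(1-s)\,\ell w_\ell(s)=g_\ell(G(s))$, where
$$
g_\ell(x)=\frac{J(x)}q\cdot\frac{a_\ell(1-x)}{1-a_\ell x}
$$
is analytic in $|x|<R$. So (9), (11) and (13) hold with $u_n$, $h$, $c$ replaced by $m^{-n}\mathbb E_\ell Z(n)$, $g_\ell$, $g_\ell(1)$.

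For $\ell=k^*$ we have $g_\ell=J/q$, so $g_\ell(1)=1/(q\beta)$. For $\ell<k^*$ we have $g_\ell(1)=0$ and $g_\ell'(1)=-\ell/\big(q\beta(k^*-\ell)\big)$. ∎

**Example.** Take $\nu(1)=\nu(2)=1/2$ and $q=1/3$. Then $P(x)=(1-x)(1-x/2)$, $I=5/12$, $m=8/5$, $\beta=2$, and
$$
h(x)=1-\frac1{4(2-x)^2}.
$$
Since $\mathbb P(S_1=1)=G'(0)=I$, identity (9) gives $u_1=h_0=15/16$ and $u_2=h_0+Ih_1=175/192$. These agree with the directly computed values $\mathbb EZ(1)=3/2$ and $\mathbb EZ(2)=7/3$. The sequence decreases to $h(1)=3/4$.

## References

1. J. Bertoin and B. Mallein, *Reinforced Galton–Watson processes I: Malthusian exponents*, Random Structures & Algorithms 65 (2024), 387–410. arXiv:2306.02476.
2. J. Bertoin and B. Mallein, *Reinforced Galton–Watson processes II: Large time behaviors*, Ann. Appl. Probab. 35 (2025), 1353–1372. arXiv:2310.19030.
3. J. Bertoin and B. Mallein, *Reinforced Galton–Watson processes III: Empirical offspring distributions*, arXiv:2502.15551.
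4. A. Budhiraja and A. Waterbury, *Empirical measure large deviations for reinforced chains on finite spaces*, Systems & Control Letters 169 (2022).
5. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.
6. P. Flajolet and A. Odlyzko, *Singularity analysis of generating functions*, SIAM J. Discrete Math. 3 (1990), 216–240.
7. J. E. González Rangel, *Asymptotics for the Laplace transform of the Elephant Random Walk via Schwarz–Christoffel mappings*, arXiv:2607.15125.
8. H. Guérin, L. Laulin and K. Raschel, *Elephant polynomials*, arXiv:2401.04959.
9. T. Kaluza, *Über die Koeffizienten reziproker Potenzreihen*, Math. Z. 28 (1928), 161–170.
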